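\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,natbib}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{definition}{Definition}
\newtheorem{observation}{Observation}

\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pp}{\mathbb{P}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Vv}{\mathcal{V}}
\newcommand{\Aa}{\mathcal{A}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\KLD}{KLD}
\DeclareMathOperator{\Exp}{Exp}

\title{\bf Penalized complexity priors for non-stationary anisotropic Gaussian fields of any dimension and smoothness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

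\begin{abstract}
Penalized complexity (PC) priors are defined through the Kullback--Leibler divergence, which is infinite between Mat\'ern fields with different anisotropy. For this reason, the existing PC prior for anisotropy uses a substitute distance. It is also limited to stationary planar fields of smoothness one. We remove these limitations and the need for a substitute. Consider two Whittle--Mat\'ern fields of the same smoothness, with spatially varying variance, range and anisotropy, observed at $n$ independent random locations. We prove that their divergence divided by $n$ converges almost surely to an explicit integral. The resulting PC priors exist in every dimension and for every smoothness, shrink toward stationarity, isotropy and infinite range, and can be sampled exactly. For stationary fields, the construction also covers the full range of Sobolev distances and contains the planar prior as a special case.
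\end{abstract}

\noindent{\it Keywords:} Anisotropy, In-fill Asymptotics, Kullback--Leibler Divergence, Non-stationarity, Penalized Complexity, Stochastic Partial Differential Equations.

\section{Introduction}

Gaussian fields defined by stochastic partial differential equations (SPDEs) can describe dependence that changes with direction and location \citep{Lindgren2011,Fuglstad2015}. Dense data on a bounded region do not determine all of their parameters \citep{Zhang2004}, and flexible versions overfit easily, so the prior matters. The penalized complexity (PC) principle of \citet{Simpson2017} measures the distance from a model to a simpler base model by the Kullback--Leibler divergence (KLD) and gives this distance an exponential law.

\citet{Fuglstad2019} derived such a prior for stationary isotropic Mat\'ern fields in dimension $d\le3$. \citet[Theorem 2]{LLL} obtained a joint PC prior for range and anisotropy when $d=2$, the smoothness is $\nu=1$ and the coefficients are constant. Two problems remain open after their work.
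\begin{enumerate}
\item They show that the KLD between the relevant models is infinite, and replace it by a Sobolev seminorm of the correlation function. The order of this seminorm has to be chosen by hand.
\item They leave other dimensions, other smoothness and spatially varying coefficients for future work. In the last case their distance is undefined, as there is no spectral density. The recent non-stationary fractional model of \citet{Svee2025} accordingly uses Gaussian priors for the anisotropy.
\end{enumerate}
We solve both problems through the following results.
\begin{enumerate}
\item \textbf{An exact divergence rate.} We compute the limiting KLD per observation between two non-stationary anisotropic fields observed at random locations, for all $d\ge1$ and $\nu>0$ (Theorem~\ref{thm:rate}).
\item \textbf{Distances to the base models.} This rate gives explicit distances to the stationary isotropic model and to the spatially constant field (Theorem~\ref{thm:base}).
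\item \textbf{Prior construction.} We obtain the corresponding PC prior, with its density, quantiles and an exact sampler (Theorem~\ref{thm:prior} and Proposition~\ref{prop:use}). The same theorem applies to Sobolev distances and includes the prior of \citet{LLL}.
\end{enumerate}

Most related work on in-fill asymptotics asks whether two fields have equivalent or singular laws; see \citet{Stein1999}, \citet{Anderes2010} and \citet{Castruccio2026} for stationary fields and \citet{BolinKirchner2023} for variable coefficients. Theorem~\ref{thm:rate} measures how fast singular laws separate. The closest quantitative results we know are the trace limits of \citet{SimasWallin2026}, which concern stationary fields with an isotropic spectral tail on a regular grid. We share with them the device of discarding a negligible number of directions. Scattered points give no Toeplitz structure, and we use the affine invariance of random sampling in its place. To our knowledge, Theorem~\ref{thm:rate} is new even for constant anisotropy in the plane.

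Section~\ref{sec:model} defines the model and Section~\ref{sec:param} its parameterization. Section~\ref{sec:pc} states the results, and Section~\ref{sec:disc} discusses their limits. All proofs are in the supplementary material.

\section{Non-stationary anisotropic SPDE models}\label{sec:model}

Throughout, we fix $d\ge1$ and $\nu>0$ and write
\[
\alpha:=\nu+d/2,\qquad k:=\lfloor\alpha\rfloor+1,\qquad c:=(4\pi)^{d/2}\Gamma(\alpha)/\Gamma(\nu).
\]
The space $C_b^k$ consists of the functions on $\R^d$ with bounded continuous derivatives of orders $0,\dots,k$. We write $\E_\theta$ for the average over a uniform unit vector $\theta\in\R^d$.

\begin{definition}
A \emph{model} is a pair $M=(\sigma,G)$ of a positive function and a field of symmetric positive definite $d\times d$ matrices with $\log\sigma,\log G\in C_b^k$. Its Gaussian field $u$ solves
\begin{equation}\label{eq:spde}
(1-\Delta_G)^{\alpha/2}\,\frac u\sigma=\sqrt{c/\rho}\;\dot{\mathcal W},\qquad
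\Delta_G:=\rho^{-1}\nabla\cdot\rho\,G^{-1}\nabla,\qquad \rho:=\sqrt{\det G},
\end{equation}
where $\dot{\mathcal W}$ is white noise on $\R^d$.
\end{definition}
This is the Whittle--Mat\'ern field of the Riemannian metric $G$ \citep{Lindgren2011}. Section~\ref{app:forms} gives the precise meaning of \eqref{eq:spde}. If we write $G=\kappa_{\rm loc}^2H^{-1}$ with $\det H=1$, then for $d=2$ and $\nu=1$ the equation reads
\[
(\kappa_{\rm loc}^2-\nabla\cdot H\nabla)(u/\sigma)=\sqrt{4\pi}\,\kappa_{\rm loc}\dot{\mathcal W}.
\]
This is the model of \citet{LLL}, with coefficients that may now vary in space.

When $\sigma$ and $G$ are constant, $u$ is stationary. Its covariance at lag $h$ is $\sigma^2\varphi_\nu(\sqrt{h^TGh})$, where $\varphi_\nu$ is the Mat\'ern correlation function. This equals $(2\pi)^{-d}\int e^{i\omega\cdot h}S(\omega)\dd\omega$ with
\begin{equation}\label{eq:spec}
S(\omega)=c\,\sigma^2(\det G)^{-1/2}\,(1+\omega^TG^{-1}\omega)^{-\alpha}.
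\end{equation}
In general, $\sigma(x)^2$ is the variance of the stationary model with the coefficients frozen at $x$.

The observation locations $X_1,X_2,\dots$ are independent with a common law $p$. We assume only that $p$ has a Lebesgue density. The default choice is the uniform law on the region of interest. Given the locations, we write $\KLD_n(M_1\|M_0)$ for the divergence between the laws of $(u(X_1),\dots,u(X_n))$ under two models. If $K_1,K_0$ are the two covariance matrices, then
\begin{equation}\label{eq:kl}
2\KLD_n(M_1\|M_0)=\tr(K_0^{-1}K_1)-n-\log\det(K_0^{-1}K_1).
\end{equation}

\section{Parameterization}\label{sec:param}

We use the matrix logarithm, a standard parameterization of positive definite matrices \citep{LeonardHsu1992}. Every metric $G$ can be written in exactly one way as
\[
G(x)=\kappa^2\exp(-V(x)),\qquad \kappa>0,\qquad \int\tr V\dd p=0,
\]
with $V\in C_b^k$ symmetric. The number $\kappa$ is the geometric mean of $\kappa_{\rm loc}$. The trace of $V$ describes how the range varies, and its trace-free part is $\log H$. We denote by $M_{\kappa,V}$ the model with this metric and $\sigma=1$. Any other common constant $\sigma$ gives the same divergences.

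The parameter $V$ ranges over a linear space $\Vv\ne\{0\}$ of such matrix fields, on which we assume that $\norm V^2:=\frac12\int\tr(V^2)\dd p$ defines a norm. The space $\Vv$ may be infinite dimensional, and it carries the Borel $\sigma$-algebra of the supremum norm. In the \emph{stationary case}, $d\ge2$ and $\Vv$ is the space of constant symmetric trace-free matrices. If also $d=2$, then
\[
V=\begin{bmatrix}v_1&v_2\\ v_2&-v_1\end{bmatrix},\qquad \norm V=|v|,\qquad
H=e^V=\cosh|v|\,I+\frac{\sinh|v|}{|v|}V,
\]
which is the half-angle parameterization of \citet{LLL}.

All our distances depend on $V$ through one of the functionals
\begin{equation}\label{eq:f}
f_a(V):=\left(\int\E_\theta\big(\theta^Te^{-V(x)}\theta\big)^a\dd p(x)\right)^{1/2},\qquad a>0.
\end{equation}
Thus $\kappa f_a(V)^{1/a}$ is the power mean of order $2a$, over locations and directions, of the directional inverse length scale $\sqrt{\theta^TG(x)\theta}$. The second and fourth moments of $\theta$ give
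\[
f_1^2=\int\frac{\tr e^{-V}}{d}\dd p,\qquad
f_2^2=\int\frac{(\tr e^{-V})^2+2\tr e^{-2V}}{d(d+2)}\dd p .
\]
In the stationary planar case, Laplace's integral for the Legendre function $P_a$ gives $f_a^2=P_a(\cosh|v|)$ for every $a$.

\begin{lemma}\label{lem:ray}
For $a>0$ and $U\in\Vv\setminus\{0\}$, the map $r\mapsto f_a(rU)^2$ is smooth and strictly convex. It is a bijection from $[0,\infty)$ to $[1,\infty)$, with positive derivative for $r>0$.
\end{lemma}

\section{Penalized complexity priors}\label{sec:pc}

A PC prior gives an exponential law to $\sqrt{2\KLD}$. If the divergence is multiplied by a factor that does not depend on the parameters, only the rate of the exponential changes. \citet{Simpson2017} use this freedom to handle degenerate base models. We use it also to divide by the number of observations.

\subsection{The divergence per observation}

\begin{theorem}[Divergence rate]\label{thm:rate}
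Let $M_0=(\sigma_0,G_0)$ and $M_1=(\sigma_1,G_1)$ be two models, and set
\[
A(x):=\big(\sigma_1(x)/\sigma_0(x)\big)^{2/\nu}\,G_0(x)^{-1/2}G_1(x)G_0(x)^{-1/2}.
\]
Then, for almost every sequence of locations,
\begin{equation}\label{eq:rate}
\lim_{n\to\infty}\frac2n\KLD_n(M_1\|M_0)
=\int\Big(\E_\theta\big(\theta^TA\theta\big)^\nu-1-\frac\nu d\log\det A\Big)\dd p .
\end{equation}
The limit is zero if and only if $\sigma_1^{2/\nu}G_1=\sigma_0^{2/\nu}G_0$ holds $p$-almost everywhere.
\end{theorem}

The formula involves no derivatives of the coefficients and no slow-variation approximation. For stationary isotropic fields, $A=\gamma^{1/\nu}I$, where $\gamma$ is the ratio of the microergodic parameters $\sigma^2\kappa^{2\nu}$, and the limit is $\gamma-1-\log\gamma$.

\begin{observation}
The assumption that $p$ has a density cannot be dropped. Let $d\ge 2$ and $\sigma_0=\sigma_1$, and take constant $G_0\neq G_1$ with $e^TG_0e=e^TG_1e$ for some unit vector $e$. If all locations lie on a line parallel to $e$, then $\KLD_n=0$ for all $n$, while the right side of \eqref{eq:rate} is positive.
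\end{observation}

\subsection{Distances to the base models}

There are two natural simplifications of $M_{\kappa,V}$. The first is the stationary isotropic model $M_{\kappa,0}$. The second is the spatially constant field, which is the limit of $M_{\kappa_0,0}$ as $\kappa_0\to0$ and is the base model of \citet{LLL}.

\begin{theorem}[Distances]\label{thm:base}
Fix $\kappa>0$ and $V\in\Vv$. Almost surely,
\begin{align}
\lim_{n\to\infty}\frac2n\KLD_n(M_{\kappa,V}\|M_{\kappa,0})&=f_\nu(V)^2-1,\label{eq:d1}\\
\lim_{n\to\infty,\ \kappa_0\to0}\frac{2\kappa_0^{2\nu}}n\KLD_n(M_{\kappa,V}\|M_{\kappa_0,0})&=\kappa^{2\nu}f_\nu(V)^2.\label{eq:d0}
\end{align}
The limit in \eqref{eq:d0} is a joint limit and requires no relation between $n$ and $\kappa_0$.
\end{theorem}

The two Kullback--Leibler distances are therefore
\begin{equation}\label{eq:dist}
\sqrt{f_\nu(V)^2-1}\qquad\text{and}\qquad\kappa^\nu f_\nu(V).
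\end{equation}
The second has the product form that \citet{LLL} found for their Sobolev distance. The next result shows that Sobolev distances keep this form in every dimension and for every correlation family. For spectral densities $S_A,S_B$ of unit-variance fields, let
\[
D_s(S_A,S_B)^2:=(2\pi)^{-d}\int|\omega|^{2s}(S_A-S_B)^2\dd\omega .
\]

\begin{proposition}[Sobolev distances]\label{prop:sob}
Let $\varphi(|h|)$ be a correlation function on $\R^d$ with spectral density $S$. Suppose that $s>d/2$ and $C_s:=D_s(S,0)<\infty$. In the stationary case, let $S_{\kappa,V}$ be the spectral density of $\varphi(\kappa\sqrt{h^Te^{-V}h})$. Then
\begin{equation}\label{eq:sob}
\lim_{(\kappa_0,V_0)\to0}D_s(S_{\kappa,V},S_{\kappa_0,V_0})=C_s\,\kappa^{s-d/2}f_s(V).
\end{equation}
For the Mat\'ern family, $D_s(S_{\kappa,V},0)$ is finite and tends to zero with $\kappa$ exactly when $d/2<s<d/2+2\nu$. For these $s$, formula \eqref{eq:sob} also holds for the confluent hypergeometric family of \citet{MaBhadra2023} with smoothness $\nu$ and any tail exponent.
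\end{proposition}

The last statement settles a further case raised by \citet{LLL}. Long-range dependence in that family requires no change to the distance.

\subsection{The prior}

The following theorem treats \eqref{eq:dist} and \eqref{eq:sob} together. The order of conditioning, first $V$ and then $\kappa$ given $V$, is taken from \citet{LLL}.

\begin{theorem}[PC prior for $(\kappa,V)$]\label{thm:prior}
Let $a,q,\lambda_\kappa,\lambda_V>0$ and $f:=f_a$. Let $\psi(t)$ be either $\sqrt{t^2-1}$ or $t-1$, and let $\varpi$ be a probability measure on the unit sphere of $\Vv$. There is exactly one law on $(0,\infty)\times(\Vv\setminus\{0\})$ under which
\begin{enumerate}[label=(\roman*)]
\item the direction $U:=V/\norm V$ has law $\varpi$;
\item given $U$, we have $\psi(f(V))\sim\Exp(\lambda_V)$;
\item given $V$, we have $\kappa^qf(V)\sim\Exp(\lambda_\kappa)$.
\end{enumerate}
If $\dim\Vv=m<\infty$ and $\varpi$ is uniform, its density in orthonormal coordinates is
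\begin{equation}\label{eq:prior}
\pi(\kappa,V)=\frac{\lambda_\kappa\lambda_V\,q\,\kappa^{q-1}f(V)\,\psi'(f(V))\,\partial_rf(V)}{s_m\norm V^{m-1}}
\exp\big(-\lambda_V\psi(f(V))-\lambda_\kappa\kappa^qf(V)\big),
\end{equation}
where $\partial_r$ is the radial derivative and $s_m:=2\pi^{m/2}/\Gamma(m/2)$. In particular:
\begin{enumerate}[label=(\alph*)]
\item With $a=q=\nu$ and $\psi(t)=\sqrt{t^2-1}$, the two Kullback--Leibler distances \eqref{eq:dist} are independent and exponential. This holds for every $d$, $\nu$ and $\Vv$.
\item In the stationary case with $a=s$ and $q=s-d/2$, the Sobolev distance \eqref{eq:sob} is exponential. For $d=s=2$ and $\psi(t)=t-1$, the law is that of \citet[Theorem 2]{LLL}, up to a rescaling of the two rates.
\end{enumerate}
\end{theorem}

For the stationary planar model with $\nu=1$, the distances \eqref{eq:dist} are $\sqrt2\sinh(|v|/2)$ and $\kappa\sqrt{\cosh|v|}$. The prior in (a) is then
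\[
\pi(\kappa,v)=\frac{\lambda_\kappa\lambda_V\cosh(|v|/2)\sqrt{\cosh|v|}}{2\sqrt2\,\pi|v|}
\exp\Big(-\sqrt2\,\lambda_V\sinh\frac{|v|}2-\lambda_\kappa\kappa\sqrt{\cosh|v|}\Big).
\]

In the stationary case, a uniform $\varpi$ makes the prior invariant under rotations of $\R^d$. It also matches the shape of the small divergence spheres, since a Taylor expansion gives
\[
f_\nu(V)^2-1=\frac{\nu(2\nu+d)}{d(d+2)}\norm V^2+O(\norm V^3).
\]
For infinite-dimensional $\Vv$, one can take $\varpi$ to be the law of $Z/\norm Z$ for a Gaussian field $Z$ with paths in $\Vv\setminus\{0\}$.

The two rates can be set from tail probabilities, and samples can be generated from Gaussian variables.

\begin{proposition}\label{prop:use}
Under the prior of Theorem~\ref{thm:prior}, for $f_*>1$ and $\kappa_*>0$,
\[
\Pp[f(V)>f_*]=e^{-\lambda_V\psi(f_*)},\qquad
\Pp[\kappa>\kappa_*]=\int_0^\infty\lambda_V\exp\big(-\lambda_Vt-\lambda_\kappa\kappa_*^q\,\psi^{-1}(t)\big)\dd t .
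\]
Any two prescribed values in $(0,1)$ for these probabilities determine a unique pair $(\lambda_V,\lambda_\kappa)$.

Suppose further that $\dim\Vv=m<\infty$. Let $(Y,Y_0)$ be standard Gaussian in $\Vv\times\R$, and let $F_m$ and $\Phi$ be the $\chi^2_m$ and standard normal distribution functions. Define $U:=Y/\norm Y$, and define $r$ and $\kappa$ by
\[
\psi(f(rU))=-\frac{\log(1-F_m(\norm Y^2))}{\lambda_V},\qquad
\kappa^q=-\frac{\log(1-\Phi(Y_0))}{\lambda_\kappa f(rU)} .
\]
Then $(\kappa,rU)$ has density \eqref{eq:prior}.
\end{proposition}

By Lemma~\ref{lem:ray}, finding $r$ amounts to solving one monotone convex equation in one variable. For $m\ge2$, the density in (a) has an integrable singularity at $V=0$, so posterior modes should be computed in the coordinates $(Y,Y_0)$.

\section{Discussion}\label{sec:disc}

The divergence between Mat\'ern fields with different anisotropy is infinite because it grows linearly with the number of observations. Under random sampling, the slope is explicit and defines a PC prior for every dimension and smoothness, with constant or spatially varying coefficients.

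Our base model keeps the variance fixed, which makes $\kappa^\nu$ conditionally exponential. \citet{Fuglstad2019} keep the microergodic parameter fixed and obtain an exponential law for $\kappa^{d/2}$. The exponents agree when $\nu=d/2$, and in particular for the planar model with $\nu=1$.

The results have some limits. The rate does not see derivatives of $V$, so it controls the size of the non-stationarity, while its spatial smoothness must be supplied through $\Vv$ and $\varpi$. We compare fields of equal smoothness without measurement error, and we make no claim about regular grids. We do not claim that $k$ derivatives of the coefficients are necessary. Finally, we have not compared the priors on data.

\section*{Supplementary Material}
\setcounter{section}{0}
\renewcommand{\thesection}{S\arabic{section}}
\renewcommand{\theHsection}{S\arabic{section}}

\section{Variance forms and relative traces}\label{app:forms}

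We write $\norm\cdot_t$ for the norm of the Sobolev space $H^t=H^t(\R^d)$. We use the Heinz--Kato inequality \citep{Kato1961} in the following form. Let $B,B'$ be positive self-adjoint operators with bounded inverses on two Hilbert spaces. If $\norm{Tw}\le C\norm w$ for all $w$ and $\norm{B'Tw}\le C\norm{Bw}$ on the domain of $B$, then $\norm{B'^tTw}\le C\norm{B^tw}$ for $0\le t\le1$.

Given a model, put $b:=\sigma\sqrt{c/\rho}$ and $L:=-\rho^{1/2}\Delta_G\rho^{-1/2}$. More precisely, $L$ is the non-negative self-adjoint operator on $L^2(\R^d)$ with quadratic form $\int\rho\,|G^{-1/2}\nabla(\rho^{-1/2}w)|^2\dd x$ on $H^1$. Equation \eqref{eq:spde} means that $u=b(1+L)^{-\alpha/2}\dot{\mathcal W}$.

The domain of $(1+L)^{k/2}$ is $H^k$, with equivalent norms. For $k=1$ this is the definition. For $k\ge2$ it is elliptic regularity \citep[Section 6.3]{Evans2010}, because $L=-\nabla\cdot G^{-1}\nabla+W$ with $W=\rho^{-1/2}\nabla\cdot(G^{-1}\nabla\rho^{1/2})\in C_b^{k-2}$. By interpolation, for $\lambda\ge1$ and $0\le t\le k$,
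\[
N_{\lambda,t}(w):=\norm{(\lambda+L)^{t/2}(w/b)}_0
\]
is an equivalent norm on $H^t$. Its dual norm on $H^{-t}$ is $\norm{(\lambda+L)^{-t/2}(b\mu)}_0$. We set
\[
Q_\lambda(\mu):=\norm{(\lambda+L)^{-\alpha/2}(b\mu)}_0^2,\qquad Q:=Q_1 .
\]
Then $Q(\mu)=\operatorname{Var}\langle u,\mu\rangle$, and we call $Q$ the \emph{variance form} of the model. It is equivalent to $\norm\cdot_{-\alpha}^2$. Since $\alpha>d/2$, the point masses belong to $H^{-\alpha}$. Hence the covariance matrix of $u$ at distinct points is well defined and positive definite.

For quadratic forms $P\ge0$ and $P'>0$ on a finite-dimensional space $F$, let
\[
T_F(P,P'):=\sum_iP(e_i),\qquad (e_i)\text{ a $P'$-orthonormal basis of }F .
\]
In any basis, this is the trace of the matrix $P'^{-1}P$. If $F$ is spanned by $\delta_{X_1},\dots,\delta_{X_n}$ and $Q^0,Q^1$ are the variance forms of two models, then $T_F(Q^1,Q^0)=\tr(K_0^{-1}K_1)$.

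\begin{lemma}\label{lem:trace}
Suppose that $P\le\Lambda P'$ on $F$, and let $F'\subset F$ have codimension at most $m$.
\begin{enumerate}[label=(\alph*)]
\item We have $0\le T_F(P,P')-T_{F'}(P,P')\le\Lambda m$.
\item Let $\widetilde P\ge0$ and $\widetilde P'>0$ be forms on $F$ with $P\le e^\varepsilon\widetilde P$ and $\widetilde P'\le e^\varepsilon P'$ on $F'$. Then $T_F(P,P')\le e^{2\varepsilon}T_F(\widetilde P,\widetilde P')+\Lambda m$.
\end{enumerate}
\end{lemma}
\begin{proof}
For (a), extend a $P'$-orthonormal basis of $F'$ to one of $F$. Matrix inversion reverses order, so in (b) we have $T_{F'}(P,P')\le e^{2\varepsilon}T_{F'}(\widetilde P,\widetilde P')$. Now apply the upper bound in (a) to the first pair and the lower bound to the second.
\end{proof}

For compact $B\subset\R^d$, let $\Hh(B)$ be the space of $\mu\in H^{-\alpha}$ supported in $B$. We write $P\simeq_\varepsilon P'$ on $\Hh(B)$ if $e^{-\varepsilon}P'\le P\le e^\varepsilon P'$ on some subspace of finite codimension. Such relations can be chained, and the values of $\varepsilon$ add.

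\begin{lemma}\label{lem:compact}
For each $\delta>0$, we have $\norm\mu_{-k}\le\delta\norm\mu_{-\alpha}$ on a subspace of $\Hh(B)$ of finite codimension. Consequently, suppose that $P'$ is equivalent to $\norm\cdot_{-\alpha}^2$ and that
\[
|P-P'|\le\delta P'+C\norm\cdot_{-k}^2\qquad\text{with }\delta<1-e^{-\varepsilon}.
\]
Then $P\simeq_\varepsilon P'$ on $\Hh(B)$. In particular, $Q_\lambda\simeq_\varepsilon Q$ on $\Hh(B)$ for all $\lambda\ge1$ and $\varepsilon>0$.
\end{lemma}
\begin{proof}
Since $k>\alpha$, the embedding $\Hh(B)\to H^{-k}$ is compact by Rellich's theorem. Only finitely many of its singular values exceed $\delta$, which proves the first claim. The second follows from the first. For the last, $k\le\alpha+1$ gives
\[
0\le(1+t)^{-\alpha}-(\lambda+t)^{-\alpha}\le\alpha\lambda(1+t)^{-k},\qquad t\ge0 .
\]
Hence $0\le Q-Q_\lambda\le C_\lambda\norm\cdot_{-k}^2$ by the spectral theorem.
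\end{proof}

\section{Freezing the coefficients}

The next lemma replaces a non-stationary field by independent stationary fields on small sets. Its proof uses a quadratic partition of unity, as in the IMS localization method for Schr\"odinger operators \citep[Section 3.1]{Cycon1987}.

\begin{lemma}\label{lem:local}
For every model and every $\varepsilon>0$, there is $r>0$ with the following property. Let $B_1,\dots,B_J$ be disjoint compact sets of diameter at most $r$, and let $x_j\in B_j$. Let $Q^{(j)}$ be the variance form of the stationary model $(\sigma(x_j),G(x_j))$, and define
\[
\widetilde Q(\mu_1+\dots+\mu_J):=\sum_{j=1}^JQ^{(j)}(\mu_j),\qquad\mu_j\in\Hh(B_j).
\]
Then $Q\simeq_\varepsilon\widetilde Q$ on $\Hh(B_1\cup\dots\cup B_J)$.
\end{lemma}
\begin{proof}
Choose smooth functions $0\le\eta_j\le1$ with disjoint supports, such that $\eta_j=1$ near $B_j$ and $\eta_j$ is supported within distance $2r$ of $x_j$. Put $\chi_j:=\sin(\pi\eta_j/2)$ for $j\ge1$ and $\chi_0:=\cos(\pi\sum_j\eta_j/2)$. Then $\sum_{j=0}^J\chi_j^2=1$. A superscript $(j)$ refers to the model frozen at $x_j$ if $j\ge1$, and to the original model if $j=0$.

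We claim that, for $r$ small and then $\lambda$ large, the inequalities
\begin{equation}\label{eq:ims}
\sum_{j=0}^JN^{(j)}_{\lambda,t}(\chi_jw)^2\le e^\varepsilon N_{\lambda,t}(w)^2,\qquad
N_{\lambda,t}\Big(\sum_{j=0}^J\chi_jw_j\Big)^2\le e^\varepsilon\sum_{j=0}^JN^{(j)}_{\lambda,t}(w_j)^2
\end{equation}
hold for $t=0$ and $t=k$. We will use the elementary facts
\begin{equation}\label{eq:pu}
\sum_j\norm{\chi_jw}_0^2=\norm w_0^2,\qquad\Big\lVert\sum_j\chi_jw_j\Big\rVert_0^2\le\sum_j\norm{w_j}_0^2 .
\end{equation}
For $t=0$, the claim follows from \eqref{eq:pu} and the uniform continuity of $\log b$.

For $t=k$, we have $N_{\lambda,k}(w)=\norm{\Aa w}_0$, where $\Aa$ is the scalar or vector-valued differential operator
\[
\Aa:=\begin{cases}(\lambda+L)^{k/2}\,b^{-1},&k\text{ even},\\[2pt]
\big(\sqrt\lambda,\ \rho^{1/2}G^{-1/2}\nabla\rho^{-1/2}\big)(\lambda+L)^{(k-1)/2}\,b^{-1},&k\text{ odd}.\end{cases}
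\]
Expand it as $\Aa=\sum_{i+|\beta|\le k}\gamma_{i\beta}(x)\lambda^{i/2}\partial^\beta$. The coefficients are bounded and independent of $\lambda$. The leading ones, with $i+|\beta|=k$, are smooth functions of $(\sigma(x),G(x))$ and hence Lipschitz in $x$. For $j\ge1$, the operator $\Aa^{(j)}$ consists of the leading terms alone, with coefficients $\gamma_{i\beta}(x_j)$.

Put $|w|_\lambda^2:=\sum_{|\beta|\le k}\lambda^{k-|\beta|}\norm{\partial^\beta w}_0^2$. For $\lambda\ge1$ and $z\ge0$, the quantity $(\lambda+z)^k$ is comparable to $\lambda^k+(1+z)^k$. Hence every $N^{(j)}_{\lambda,k}$ is equivalent to $|\cdot|_\lambda$, with constants that depend only on the model.

Each non-leading term applied to $w$, and each term in which a derivative falls on $\chi_j$, has $L^2$ norm at most $C'\lambda^{-1/2}|w|_\lambda$. For $j\ge1$, the leading coefficients of $\Aa$ and $\Aa^{(j)}$ differ by at most $Cr$ on the support of $\chi_j$. Here $C'$ may depend on the partition, but $C$ depends only on the model. Summing with \eqref{eq:pu}, we get
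\begin{align*}
\Big(\sum_j\norm{\Aa^{(j)}(\chi_jw)-\chi_j\Aa w}_0^2\Big)^{1/2}&\le(Cr+C'\lambda^{-1/2})\,|w|_\lambda,\\
\Big\lVert\Aa\sum_j\chi_jw_j-\sum_j\chi_j\Aa^{(j)}w_j\Big\rVert_0&\le(Cr+C'\lambda^{-1/2})\Big(\sum_j|w_j|_\lambda^2\Big)^{1/2}.
\end{align*}
Choose $r$ small in terms of $C$ and $\varepsilon$, and then $\lambda$ large in terms of $C'$. The triangle inequality and \eqref{eq:pu} now give \eqref{eq:ims} for $t=k$.

By the Heinz--Kato inequality, \eqref{eq:ims} also holds for $t=\alpha$. The maps $w\mapsto(\chi_jw)_j$ and $(w_j)_j\mapsto\sum_j\chi_jw_j$ are adjoint to each other. Passing to dual norms and using $\mu=\sum_j\chi_j(\chi_j\mu)$, we obtain
\[
e^{-\varepsilon}\sum_{j=0}^JQ^{(j)}_\lambda(\chi_j\mu)\le Q_\lambda(\mu)\le e^\varepsilon\sum_{j=0}^JQ^{(j)}_\lambda(\chi_j\mu).
\]
If $\mu=\sum_{j\ge1}\mu_j$ with $\mu_j\in\Hh(B_j)$, then $\chi_j\mu=\mu_j$ and $\chi_0\mu=0$. Lemma~\ref{lem:compact} lets us replace $\lambda$ by $1$ in each form. This gives $Q\simeq_{3\varepsilon}\widetilde Q$, which suffices because $\varepsilon$ was arbitrary.
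\end{proof}

\section{Proof of Theorem~\ref{thm:rate}}

Write $\tau(x):=\E_\theta(\theta^TA(x)\theta)^\nu$. We find the limit of the trace in \eqref{eq:kl}, first for stationary models and then in general. The limit of the determinant follows from that of the trace.

\begin{lemma}\label{lem:stat}
Let $M_0,M_1$ be stationary. Let the locations be independent and uniform on an ellipsoid $B=\{x:(x-z)^TG_0(x-z)\le r^2\}$. Then $n^{-1}\E\tr(K_0^{-1}K_1)\to\tau$.
\end{lemma}
\begin{proof}
After an affine change of coordinates, $G_0=I$ and $B$ is a ball centred at the origin. Applying an orthogonal map to all locations preserves their joint law and leaves $K_0$ unchanged. Averaging over the orthogonal group gives
\[
\E\,T_F(Q^1,Q^0)=\E\,T_F(\overline Q,Q^0),
\]
where $F$ is the span of the point masses. Here $\overline Q$ is the variance form of the spectral density $\overline S(\omega):=\E_\theta S_1(|\omega|\theta)$. By \eqref{eq:spec},
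\[
\lim_{|\omega|\to\infty}\frac{\overline S(\omega)}{S_0(\omega)}
=\frac{\sigma_1^2}{\sigma_0^2}(\det G_1)^{-1/2}\,\E_\theta(\theta^TG_1^{-1}\theta)^{-\alpha}.
\]

If $h$ is continuous on $\R^d\setminus\{0\}$ and homogeneous of degree $-d$, and $Z$ is an invertible matrix, then $\E_\theta h(Z\theta)=|\det Z|^{-1}\E_\theta h(\theta)$. To see this, change variables in $\int_{1\le|\omega|\le R}h(Z\omega)\dd\omega$ and compare the coefficients of $\log R$. With $h(\omega)=|\omega|^{-2\alpha}(\omega^TG_1\omega)^\nu$ and $Z=G_1^{-1/2}$, this gives
\[
\E_\theta(\theta^TG_1^{-1}\theta)^{-\alpha}=(\det G_1)^{1/2}\,\E_\theta(\theta^TG_1\theta)^\nu .
\]
The limit above is therefore $\tau$. It follows that $|\overline S-\tau S_0|\le\delta S_0+C_\delta(1+|\omega|^2)^{-k}$ for every $\delta>0$. By Lemma~\ref{lem:compact}, $\overline Q\simeq_\varepsilon\tau Q^0$ on $\Hh(B)$ for every $\varepsilon>0$. Since $T_F(\tau Q^0,Q^0)=\tau n$, Lemma~\ref{lem:trace}(b), applied in both directions, gives $T_F(\overline Q,Q^0)/n\to\tau$ uniformly over all choices of $n$ distinct points in $B$.
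\end{proof}

\begin{lemma}\label{lem:tracelimit}
For any two models, $n^{-1}\tr(K_0^{-1}K_1)\to\int\tau\dd p$ almost surely.
\end{lemma}
\begin{proof}
Choose $\Lambda$ with $Q^1\le\Lambda Q^0$ on $H^{-\alpha}$. Let $T_n:=T_F(Q^1,Q^0)$, where $F$ is the span of $\delta_{X_1},\dots,\delta_{X_n}$. By Lemma~\ref{lem:trace}(a), applied to the span of the other $n-1$ point masses, moving one location changes $T_n$ by at most $\Lambda$. The bounded differences inequality \citep{McDiarmid1989} gives
\[
\Pp[|T_n-\E T_n|>n\delta]\le2\exp(-2n\delta^2/\Lambda^2).
\]
By the Borel--Cantelli lemma, it suffices to show that $\E T_n/n\to\int\tau\dd p$.

Fix $\varepsilon>0$. Choose $r$ so that Lemma~\ref{lem:local} applies to both models and $\tau$ varies by at most $\varepsilon$ on sets of diameter $r$. There are disjoint closed ellipsoids
\[
B_j=\{x:(x-x_j)^TG_0(x_j)(x-x_j)\le r_j^2\},\qquad j=1,\dots,J,
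\]
of diameter at most $r$, and positive weights $w_j$ summing to one, such that $p':=\sum_jw_j\operatorname{Unif}(B_j)$ is within $\varepsilon$ of $p$ in total variation. Indeed, the density of $p$ can be approximated in $L^1$ by a continuous density with compact support. The ellipsoids have bounded eccentricity, so Vitali's covering theorem gives finitely many disjoint ones, as small as we wish, that cover all but an arbitrarily small part of this support. On each of them the continuous density is nearly constant.

Couple each $X_i$ with $X_i'\sim p'$ so that $\Pp[X_i\ne X_i']\le\varepsilon$, and let $T_n'$ be the trace for the new sample. Then $|\E T_n-\E T_n'|\le\Lambda\varepsilon n$.

Let $F_j$ be the span of the point masses of the new sample in $B_j$. The forms $\widetilde Q^0,\widetilde Q^1$ of Lemma~\ref{lem:local} are block diagonal on $\bigoplus_jF_j$, so their relative trace is
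\[
\widetilde T_n:=\sum_jT_{F_j}\big(Q^{1,(j)},Q^{0,(j)}\big).
\]
Lemmas~\ref{lem:trace}(b) and \ref{lem:local} give
\[
T_n'\le e^{2\varepsilon}\widetilde T_n+C,\qquad\widetilde T_n\le e^{2\varepsilon}T_n'+C,
\]
where $C$ depends neither on $n$ nor on the locations.

Given their number $n_j$, the points in $B_j$ are independent and uniform, and $n_j/n\to w_j$ almost surely. Lemma~\ref{lem:stat} and bounded convergence give $\E\widetilde T_n/n\to\sum_jw_j\tau(x_j)$. This sum is within $\varepsilon(1+\sup\tau)$ of $\int\tau\dd p$. Letting $\varepsilon\to0$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:rate}]
Put $\ell:=(\nu/d)\log\det A$. By \eqref{eq:kl} and Lemma~\ref{lem:tracelimit}, formula \eqref{eq:rate} follows once we show that $n^{-1}\log\det(K_0^{-1}K_1)\to\int\ell\dd p$ almost surely.

For $t\in[0,1]$, define a model $M_t$ by interpolating $\log\sigma$ and $\log G$ linearly, and let $K_t$ be its covariance matrix. Let $A_{s,t}$ be the matrix field of the theorem for the pair $(M_s,M_t)$. Then $A_{s,t}=I+O(|t-s|)$ uniformly in $x$, and $(\nu/d)\log\det A_{s,t}=(t-s)\ell$. Since $\E_\theta\,\theta\theta^T=I/d$, Taylor's formula gives, uniformly in $x$,
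\begin{equation}\label{eq:taylor}
\E_\theta(\theta^TA_{s,t}\theta)^\nu=1+\frac\nu d\tr(A_{s,t}-I)+O(|t-s|^2)=1+(t-s)\ell+O(|t-s|^2).
\end{equation}
Applying $1-z^{-1}\le\log z\le z-1$ to the eigenvalues of $K_s^{-1}K_t$, we also have
\[
n-\tr(K_t^{-1}K_s)\le\log\det(K_s^{-1}K_t)\le\tr(K_s^{-1}K_t)-n .
\]
Sum these inequalities over $(s,t)=(j/m,(j+1)/m)$ for $0\le j<m$. The middle terms add up to $\log\det(K_0^{-1}K_1)$. By Lemma~\ref{lem:tracelimit} and \eqref{eq:taylor}, both outer sums, divided by $n$, converge almost surely to $\int\ell\dd p+O(1/m)$. Letting $m\to\infty$ proves \eqref{eq:rate}.

Finally, two applications of Jensen's inequality give
\[
\tau\ge\exp\big(\nu\,\E_\theta\log\theta^TA\theta\big)\ge\exp\big(\nu\,\E_\theta\,\theta^T(\log A)\theta\big)=e^\ell\ge1+\ell .
\]
Equality in the first step forces $A$ to be a multiple of $I$, and equality in the last forces $\ell=0$. So the integrand in \eqref{eq:rate} is non-negative and vanishes exactly where $A=I$.
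\end{proof}

\section{Proof of Theorem~\ref{thm:base}}

For \eqref{eq:d1}, apply Theorem~\ref{thm:rate} with $A=e^{-V}$ and use $\int\tr V\dd p=0$.

For \eqref{eq:d0}, let $Q$ be the variance form of $M_{\kappa,V}$ and let $\kappa_0\le1$. By \eqref{eq:spec}, the variance form of $M_{\kappa_0,0}$ is $\kappa_0^{2\nu}R_{\kappa_0}$, where
\[
R_{\kappa_0}(\mu):=\frac{c}{(2\pi)^d}\int\frac{|\widehat\mu(\omega)|^2}{(\kappa_0^2+|\omega|^2)^\alpha}\dd\omega,
\qquad R_1\le R_{\kappa_0}\le\kappa_0^{-2\alpha}R_1 .
\]
Choose $\Lambda$ with $\Lambda^{-1}R_1\le Q\le\Lambda R_1$. The eigenvalues of $K_0^{-1}K_1$ then lie in $[\Lambda^{-1}\kappa_0^d,\Lambda\kappa_0^{-2\nu}]$. With $F$ the span of the point masses, \eqref{eq:kl} gives, uniformly in $n$,
\[
\frac{2\kappa_0^{2\nu}}n\KLD_n(M_{\kappa,V}\|M_{\kappa_0,0})=\frac1nT_F(Q,R_{\kappa_0})+O\big(\kappa_0^{2\nu}(1+|\log\kappa_0|)\big).
\]
By Lemma~\ref{lem:tracelimit}, $T_F(Q,R_1)/n\to\kappa^{2\nu}f_\nu(V)^2$ almost surely. Also $T_F(Q,R_{\kappa_0})\le T_F(Q,R_1)$. It remains to prove a matching lower bound that is uniform in $\kappa_0$.

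Fix $\varepsilon>0$, a closed ball $B$ with $p(B)>1-\varepsilon$, and $\Omega$ with $(1+\Omega^{-2})^\alpha\le e^{\varepsilon/2}$. Suppose that $\mu\in\Hh(B)$ annihilates the polynomials of degree less than $k$, which is a condition of finite codimension. Then $\widehat\mu(\omega)$ is the pairing of $\mu$ with the Taylor remainder of order $k$ of $x\mapsto e^{-i\omega\cdot x}$, multiplied by a fixed cutoff function. Hence $|\widehat\mu(\omega)|\le C|\omega|^k\norm\mu_{-k}$. Splitting the integral at $|\omega|=\Omega$ and using $k>\alpha$, we get
\[
R_{\kappa_0}(\mu)\le e^{\varepsilon/2}R_1(\mu)+C\norm\mu_{-k}^2,
\]
with $C$ independent of $\kappa_0$. By Lemma~\ref{lem:compact}, $R_{\kappa_0}\le e^\varepsilon R_1$ for all $\kappa_0\le1$ on a single subspace of $\Hh(B)$, of finite codimension $m$. Lemma~\ref{lem:trace}(b) now gives
\[
T_F(Q,R_1)\le e^{2\varepsilon}T_F(Q,R_{\kappa_0})+\Lambda\big(m+\#\{i\le n:X_i\notin B\}\big).
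\]
Divide by $n$, apply the strong law of large numbers, and let $\varepsilon\to0$ along a sequence. \qed

\section{Derivation of the priors}

\subsection{Proof of Lemma~\ref{lem:ray}}
Let $u_1,\dots,u_d$ be the eigenvalues of $U(x)$, and let $\theta_i$ be the coordinates of $\theta$ in a corresponding orthonormal eigenbasis. Put
\[
\phi(r):=\log\theta^Te^{-rU(x)}\theta=\log\sum_i\theta_i^2e^{-ru_i},\qquad
h(r):=f_a(rU)^2=\int\E_\theta e^{a\phi(r)}\dd p .
\]
Since $U$ is bounded, $h$ is smooth. We have $h(0)=1$ and $h'(0)=-(a/d)\int\tr U\dd p=0$. Moreover,
\[
h''=\int\E_\theta\big[(a\phi''+a^2\phi'^2)e^{a\phi}\big]\dd p .
\]
Here $-\phi'$ and $\phi''$ are the mean and variance of the $u_i$ under weights proportional to $\theta_i^2e^{-ru_i}$. These weights are all positive for almost every $\theta$, so the mean and variance can both vanish only if $U(x)=0$. Since $\norm U>0$, it follows that $h''>0$ everywhere. Hence $h'>0$ on $(0,\infty)$ and $h(r)\to\infty$. \qed

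\subsection{Proof of Proposition~\ref{prop:sob}}
Let $G=\kappa^2e^{-V}$, so that $S_{\kappa,V}(\omega)=\kappa^{-d}S(G^{-1/2}\omega)$. Substituting $\omega=G^{1/2}\eta$ and using that $S$ is radial, we get
\[
D_s(S_{\kappa,V},0)^2=\frac{\kappa^{-d}}{(2\pi)^d}\int(\eta^TG\eta)^sS(\eta)^2\dd\eta=C_s^2\,\kappa^{2s-d}\,\E_\theta(\theta^Te^{-V}\theta)^s .
\]
For $s>d/2$, this shows that $D_s(S_{\kappa_0,V_0},0)\to0$, and the triangle inequality gives \eqref{eq:sob}. For $s\le d/2$, the expression does not tend to zero with $\kappa$. For the Mat\'ern family and $s>d/2$, we have $C_s<\infty$ exactly when $2s-4\alpha<-d$, that is, when $s<d/2+2\nu$.

A confluent hypergeometric correlation is a mixture of isotropic Mat\'ern correlations of smoothness $\nu$ in which $\kappa^2$ is gamma distributed \citep{MaBhadra2023}. Its spectral density is the same mixture of Mat\'ern spectral densities. By Minkowski's inequality, its constant $C_s$ is at most the Mat\'ern constant times $\E\kappa^{s-d/2}$, which is finite. \qed

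\subsection{Proof of Theorem~\ref{thm:prior}}
By Lemma~\ref{lem:ray}, $r\mapsto\psi(f(rU))$ is an increasing bijection of $(0,\infty)$ with positive derivative. It is jointly continuous in $(r,U)$, and so is its inverse. Therefore
\[
(\kappa,V)\longmapsto\big(U,\ \psi(f(V)),\ \kappa^qf(V)\big)
\]
is a bijection, measurable in both directions, onto the product of the unit sphere and $(0,\infty)^2$. Conditions (i)--(iii) say exactly that the image law is $\varpi\otimes\Exp(\lambda_V)\otimes\Exp(\lambda_\kappa)$. This proves existence and uniqueness.

The conditional densities of $r=\norm V$ given $U$, and of $\kappa$ given $V$, are
\[
\lambda_V\,\psi'(f)\,\partial_rf\;e^{-\lambda_V\psi(f)}\qquad\text{and}\qquad\lambda_\kappa\,q\,\kappa^{q-1}f\,e^{-\lambda_\kappa\kappa^qf}.
\]
Their product, divided by the area $s_mr^{m-1}$ of the sphere of radius $r$, is \eqref{eq:prior}.

Statement (a) follows from Theorem~\ref{thm:base}, and the first part of (b) from Proposition~\ref{prop:sob}. For $d=s=2$ we have $q=1$, $m=2$ and $f_2^2=(3\cosh2|v|+1)/4$. The function $f$ of \citet{LLL} is thus $\sqrt{4\pi/3}\,f_2$. Taking $\lambda_\kappa$ and $\lambda_V$ to be $\sqrt{4\pi/3}$ times their two rates turns \eqref{eq:prior} into their density. \qed

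\subsection{Proof of Proposition~\ref{prop:use}}
The first tail probability follows from (ii). By (iii), $\Pp[\kappa>\kappa_*\mid V]=\exp(-\lambda_\kappa\kappa_*^qf(V))$, and integrating with (ii) gives the second. The first probability determines $\lambda_V$. For fixed $\lambda_V$, the second is continuous and strictly decreasing in $\lambda_\kappa$, with limits $1$ and $0$, so it determines $\lambda_\kappa$.

The variables $Y/\norm Y$, $F_m(\norm Y^2)$ and $\Phi(Y_0)$ are independent and uniform on the unit sphere, on $(0,1)$ and on $(0,1)$, respectively. Hence the constructed pair satisfies (i)--(iii) with uniform $\varpi$, and it has density \eqref{eq:prior} by uniqueness. \qed

\end{document}
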